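\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\DC}{\mathbb{C}}
\newcommand{\DZ}{\mathbb{Z}}
\newcommand{\DQ}{\mathbb{Q}}
\newcommand{\DP}{\mathbb{P}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{corollary*}{Corollary}
\numberwithin{equation}{section}

\title[Stability thresholds in Family 3.12]{On the stability threshold and log $K$-stability of $\DP^3$ blown up along a twisted cubic curve and a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every $K$-stable blowup of $\DP^3$ along a twisted cubic and a disjoint line has stability threshold $\frac{16}{15}$, and we find all divisors that compute it. For every smooth threefold in this family, we also find all $K$-polystable log Fano pairs whose boundary is supported on the three exceptional surfaces.
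\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent We work over $\DC$. Family 3.12 in the Mori--Mukai list consists of the blowups $X$ of $\DP^3$ along a twisted cubic $C$ and a line $L$ disjoint from it. The projection from $L$ gives a triple cover $C\to\DP^1$. This cover has two points of total ramification for one member $X_0$, and exactly one such point for another member $X_1$. For all other members it has four simple ramification points.

By \cite[\S 5.18, \S 7.7]{Book}, the threefold $X_0$ is $K$-polystable and $X_1$ is strictly $K$-semistable. Denisova \cite{Den} solved the Calabi Problem for this family by proving that all other members are $K$-polystable. Their automorphism groups are finite, so her theorem says that the stability threshold satisfies $\delta(X)>1$. The singular $K$-polystable limit was then found in \cite{ACD}, where the corresponding component of the $K$-moduli space is shown to be $\DP^1$. For the neighbouring Family 3.11, see \cite{Fu23,CKSZ}.

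These works leave two questions open. What is the number $\delta(X)$? Which boundaries can be added to $X$ without losing $K$-polystability? Questions of this kind were studied for other threefolds in \cite{MW} and \cite{Lo}, respectively. The equivariant method of \cite{Den} cannot answer the first one, because invariant divisors need not compute $\delta(X)$ when $\delta(X)>1$.

The threefold $X$ has three extremal contractions. Their exceptional surfaces are the surfaces $E_L$ and $E_C$ lying over $L$ and $C$, and the surface $R$ swept out by the secants of $C$ that meet $L$. The last one is contracted to a curve $\Gamma\subset\DP^1\times\DP^2$. For rational numbers $\alpha,\beta,\gamma\in[0,1)$, put
$$
\Delta=\alpha E_L+\beta E_C+\gamma R,\qquad a=1-\alpha-2\beta+\gamma,\quad b=1+\alpha-\gamma,\quad c=1+\beta-2\gamma .
$$
We will see that $(X,\Delta)$ is a log Fano pair if and only if $a>0$ and $c>0$. In this case put
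$$
\rho=\frac{2(1-\alpha)\big(a^3+6a^2c+3ac^2+3b(a^2+4ac+c^2)\big)}{(a+b)(2a^3+12a^2c+6ac^2+c^3)-a^4-4a^3c}.
$$

\begin{maintheorem*}
Let $X$ be a smooth Fano threefold in Family 3.12.
\begin{enumerate}
\item If $X$ is neither $X_0$ nor $X_1$, then
$$\delta(X)=\frac{16}{15}.$$
Exactly four prime divisors over $X$ compute $\delta(X)$. They come from the $(2,1)$-weighted blowups, with weight $2$ along $R$, of the fibers of $R\to\Gamma$ over the ramification points of $\Gamma\to\DP^1$.
\item Let $(X,\Delta)$ be a log Fano pair as above. If $\rho>1$, then $(X,\Delta)$ is $K$-polystable for $X\not\cong X_1$, and it is $K$-semistable but not $K$-polystable for $X\cong X_1$. If $\rho\leqslant 1$, then $\delta(X,\Delta)=\rho$ and $(X,\Delta)$ is not $K$-polystable.
\end{enumerate}
\end{maintheorem*}

\noindent Since $\delta(X_0)=\delta(X_1)=1$, this gives the threshold of every smooth member. Each part implies the theorem of \cite{Den}, and neither proof uses that theorem. We do not compute $\delta(X,\Delta)$ for the $K$-stable pairs with $\Delta\ne0$.

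\begin{corollary*}
Suppose that $X\not\cong X_1$. Then every log Fano pair $(X,\beta E_C+\gamma R)$ is $K$-polystable. The pair $(X,\alpha E_L)$ is $K$-polystable if and only if
$$\alpha<1-\sqrt{4-\sqrt{46/3}}\approx 0.7098 .$$
\end{corollary*}

\noindent In particular, by \cite{LXZ}, such $X$ carries a weak conical K\"ahler--Einstein metric of angle $2\pi\theta$ along the anticanonical divisor $E_C+R$ for every rational $\theta\in(0,1]$.

\subsection{Plan of the paper}
Section \ref{prelim} collects the estimates that we need. In Section \ref{geometry} we write sections of $-K_X$ as polynomials and compute several Okounkov bodies. Section \ref{proof} contains the proofs of the Main Theorem and of the Corollary.

\subsection{Plan of the proof}
For part (1) we must show that $112\,S_X(v)\leqslant105\,A_X(v)$ for every divisorial valuation $v$.
\begin{enumerate}
\item[(i)] We have $-K_X\sim H+H_1+H_2$, where the summands define the morphisms to $\DP^3$, $\DP^1$ and $\DP^2$. For suitable flags, the Okounkov body of $-K_X$ is the Minkowski sum of a tetrahedron, a segment and a triangle (Lemma \ref{bodies}).
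\item[(ii)] We divide $X$ into seven subsets. On each of them we apply the method of Abban and Zhuang \cite{AZ} to a surface or to a weighted blowup, and we read all invariants from polytopes (Lemmas \ref{general}--\ref{corner}).
\item[(iii)] For part (2) we use the group $(\DZ/2\DZ)^2$ from \cite{Den}. Every invariant subvariety meets a general fiber of $X\to\DP^1$. This fiber is toric, and $E_C+R$ cuts out its toric boundary. It follows that only $E_L$ can destabilize (Lemma \ref{invariant}).
\end{enumerate}

\section{Preliminary results}\label{prelim}

\noindent For a big divisor $D$ and a divisorial valuation $v$, let $S_D(v)=\frac{1}{\vol(D)}\int_0^\infty\vol(D;v\geqslant t)\,dt$. For a log Fano pair $(X,\Delta)$, we write $A(v)$ for the log discrepancy and put $S(v)=S_{-K_X-\Delta}(v)$. Then $\delta(X,\Delta)=\inf_vA(v)/S(v)$, and the pair is $K$-semistable if and only if $\delta(X,\Delta)\geqslant1$, see \cite{BJ,Fu19}.

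\begin{theorem}[{\cite[Theorem 1.2, Corollary 4.14]{Zh}}]\label{zhuang}
Let a finite group $G$ act on a log Fano pair $(X,\Delta)$. If $A(E)>S(E)$ for all $G$-invariant prime divisors $E$ over $X$, then the pair is $K$-polystable. If $\delta(X,\Delta)<1$, then $\delta(X,\Delta)$ is the infimum of $A(E)/S(E)$ over these divisors.
\end{theorem}

\begin{theorem}[{\cite[\S3]{AZ}, see also \cite[\S1.7]{Book}, \cite[\S4]{Fu23}}]\label{az}
Let $(X,\Delta)$ be a log Fano pair on a smooth threefold, let $Y\subset X$ be a smooth surface, and put $\Delta_Y=(\Delta-\ord_Y(\Delta)Y)|_Y$. Suppose that there are Zariski decompositions $-K_X-\Delta-tY=P(t)+N(t)$, with $P(t)$ nef, up to the pseudo-effective threshold $\tau$. For a divisorial valuation $w$ over $Y$, put
$$
S(W^Y;w)=\frac{3}{(-K_X-\Delta)^3}\int_0^\tau\big(P(t)|_Y\big)^2\Big(S_{P(t)|_Y}(w)+w\big(N(t)|_Y\big)\Big)dt .
$$
If the center of $v$ contains a subvariety $Z\subsetneq Y$, then
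$$
\frac{A(v)}{S(v)}\geqslant\min\left\{\frac{A(Y)}{S(Y)},\ \inf_w\frac{A_{Y,\Delta_Y}(w)}{S(W^Y;w)}\right\},
$$
where $w$ runs over the valuations whose center contains $Z$.
\end{theorem}

\noindent Note that $3(P(t)|_Y)^2dt/(-K_X-\Delta)^3$ is a probability measure on $[0,\tau]$ with mean $S(Y)$.

\medskip
In the rest of this section $X$ belongs to Family 3.12 and $\Delta=0$. To avoid denominators, we put
$$s(v)=112\,S(v).$$
Let $E$ be either a surface in $X$ that is smooth at the point under study, or the exceptional divisor of a weighted blowup in local coordinates. Orders of vanishing and log canonical thresholds on weighted blowups are always computed in the smooth orbifold charts.

The sections of $-mK_X$ of order $d$ along $E$ cut out a linear system $W_{m,d}$ on $E$. These systems form a graded linear series $W$. Choose a basis in each $W_{m,d}$, add the divisors of all basis elements with the given $m$, and multiply the sum by $112/(m\,h^0(-mK_X))$. We call the result a \emph{basis divisor} of level $m$. For a point $Q\in E$, put
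$$
\kappa_Q=\limsup_{m\to\infty}\ \sup_D\ \frac{1}{\lct_Q(E;D)},
$$
where $D$ runs over the basis divisors of level $m$. For a curve $M$ on or over $E$, let $s(M)=\lim_m\sup_D\ord_M(D)$. Repeating the construction, we get a series on $M$ and numbers $s(M,Q)$ for $Q\in M$. Thus $s(E)$, $s(M)$, $s(M,Q)$ are the limits of $112/m$ times the average orders of vanishing along the flag. All \emph{averages} below are normalized in this way. None of these numbers changes if $W$ is replaced by a graded subseries of the same volume.

Any two filtrations of a vector space admit a common compatible basis \cite[Lemma 3.1]{AZ}. The next lemma is the adjunction argument of \cite{AZ}, together with the degeneration argument of \cite{BJ}.

\begin{lemma}\label{adj}
Let $Q$ be a point in $E$.
\begin{enumerate}
\item If the center of $v$ on the model containing $E$ passes through $Q$, then
\begin{equation}\label{main}
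s(v)\leqslant s(E)\,v(E)+\kappa_Q\big(A(v)-A(E)\,v(E)\big).
\end{equation}
\item If a curve $M\subset E$ is smooth at $Q\in M$, then $s(M)\leqslant\kappa_Q\leqslant\max\{s(M),s(M,Q)\}$.
\item If $B$ is the exceptional curve of a weighted blowup of $Q$, then
$$\kappa_Q\leqslant\max\Big\{\frac{s(B)}{A_E(B)},\ \sup_{Q'\in B}s(B,Q')\Big\}.$$
\item Let $\DC^*$ act on $E$, and let $W'$ and $Q'$ be the limits of $tW$ and $tQ$ as $t\to0$. Then $\kappa_Q(W)\leqslant\kappa_{Q'}(W')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a basis of $H^0(-mK_X)$ compatible with $v$ and with $\ord_E$. Its normalized divisor pulls back to $(s(E)+o(1))E+D'$, where $D'|_E$ is a basis divisor. Let $\kappa>\kappa_Q$ and $m\gg0$. By inversion of adjunction, $E+D'/\kappa$ is log canonical at $Q$. So $v(D')\leqslant\kappa(A(v)-A(E)v(E))$, which gives (1). The first inequality in (2) is clear. The upper bounds in (2) and (3) follow from the same argument on $E$, since the convergence to $s(B,Q')$ is uniform in $Q'$, see \cite{AZ,BJ}.

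For (4), let $w$ be a divisorial valuation whose center contains $Q$. Take a basis divisor $D$ compatible with $w$ and with the weight filtration. Then $D$ maximizes $w(D)$, and $D_0=\lim tD$ is a basis divisor of $W'$. By semicontinuity, $A_E(w)/w(D)\geqslant\lct_Q(E;D)\geqslant\lct_{Q'}(E;D_0)$.
\end{proof}

We bound $s(M,Q)$ in two ways. First, we can take bases compatible with the flag $Q\in M$ and with one more filtration, such as the order along another curve or at another point of $M$. Then $s(M,Q)$ is at most the average degree on $M$ minus the average number of zeros away from $Q$ that are forced by the second filtration and by fixed components. We call this the \emph{degree bound}.

Second, for a linear system of degree $n$ and projective dimension $\nu$ on $\DP^1$, let $o_Q$ be the mean of its vanishing sequence at $Q$. Then $o_Q\geqslant\nu/2$, and the Pl\"ucker formula reads $\sum_Q(o_Q-\nu/2)=n-\nu$. So for three distinct points we have
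\begin{equation}\label{pluecker}
o_{Q_1}+o_{Q_2}+o_{Q_3}\leqslant n+\nu/2 .
\end{equation}

\section{Geometry of Fano threefolds in Family 3.12}\label{geometry}

\subsection{Basic properties}
We refer to \cite[\S3]{Den} for the contractions of $X$. Let $H$ be the pullback of a plane in $\DP^3$, and put $H_1=H-E_L$ and $H_2=2H-E_C$. The classes $H$, $H_1$, $H_2$ generate the nef cone. The last two define a morphism $X\to\DP^1\times\DP^2$, which is the blowup of a smooth curve $\Gamma$ with exceptional surface $R\sim2H_2-E_L$. It maps $E_L$ isomorphically onto the product of $\DP^1$ and a conic. The curve $\Gamma$ is the graph of a map of degree $3$ from this conic to $\DP^1$. We have $-K_X\sim H+H_1+H_2\sim E_C+R$ and
\begin{equation}\label{cube}
(aH+bH_1+cH_2)^3=a^3+6a^2c+3ac^2+3b(a^2+4ac+c^2).
\end{equation}

A point of $\Gamma$ is a secant of $C$ that meets $L$. The plane spanned by this secant and $L$ meets $C$ in one more point. This identifies the covers $\Gamma\to\DP^1$ and $C\to\DP^1$.

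Let $\eta\colon X\to\DP^1$ be the projection. Its general fiber is the sextic del Pezzo surface, and each of $E_C$ and $R$ cuts out three disjoint $(-1)$-curves on it.

\subsection{Coordinates}\label{coordinates}
Until the end of this section, $X$ is neither $X_0$ nor $X_1$. Fix a point $p\in\Gamma$. Choose affine coordinates $u$ on $\DP^1$ and $x,y$ on $\DP^2$ such that $p$ is the origin, the conic is given by
$$q=y-x^2=0,$$
and another point of $\Gamma\cap\{u=0\}$ lies at $x=\infty$. After scaling, $\Gamma$ is given by $q=f_1=0$, where
\begin{align*}
f_1&=\vartheta-u(1+\lambda_1x+\lambda_2x^2+\lambda_3xy),\\
f_2&=x\vartheta-u(x+\lambda_1x^2+\lambda_2xy+\lambda_3y^2),
\end{align*}
with $\lambda_3\ne0$. Here $f_2\equiv xf_1\pmod q$, and there are three possibilities:
\begin{itemize}
\item $\vartheta=x+y$ if $\Gamma\cap\{u=0\}$ is reduced,
\item $\vartheta=y$ if $p$ is a ramification point,
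\item $\vartheta=x$ if the other point of $\Gamma\cap\{u=0\}$ is a ramification point.
\end{itemize}
Since $H\sim H_1+2H_2-R$, we have the bases
$$
H^0(H)=\mathrm{span}(q,uq,f_1,f_2),\qquad H^0(H_1)=\mathrm{span}(1,u),\qquad H^0(H_2)=\mathrm{span}(1,x,y).
$$
A section of $-mK_X$ is a polynomial $f$ of degree at most $2m$ in $u$ and at most $3m$ in $x,y$ that vanishes to order $m$ along $\Gamma$. Its local equation on $X$ is $f/r^m$, where $r$ is a local equation of $R$. Away from $E_L$ we can take $r=q$.

Each of the four singular fibers of $\eta$ contains three curves that need separate treatment. These are the fiber $l$ of $R\to\Gamma$ over the ramification point, the fiber $l'$ over the other point of $\Gamma$, and the strict transform $e$ of the line joining the two points. In the coordinates centered at either point, this line is $\{u=x=0\}$.

\subsection{Okounkov bodies}
We identify the monomial $u^ix^jy^k$ with the point $(i,j,k)$. Let $\Pi_\nu$ be the Minkowski sum of the segment with vertices $1,u$, the triangle $T$ with vertices $1,x,y$, and the tetrahedron in the table below. Put $\av{f}_\nu=24\int_{\Pi_\nu}f$.
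$$
\begin{array}{c|l|ccc}
\nu&\text{tetrahedron}&\av{i}_\nu&\av{j}_\nu&\av{k}_\nu\\ \hline
1&y,\ uy,\ x,\ xy&91&102&117\\
2&y,\ uy,\ x,\ x^2&91&123&96\\
3&y,\ uy,\ x^2,\ xy&91&123&117\\
4&x^2,\ ux^2,\ y,\ xy&91&153&102\\
5&y,\ uy,\ u,\ xy&112&81&117
\end{array}
$$
The table is computed by slicing. For $\nu\leqslant4$, let $K$ be the face $i=0$ of the tetrahedron and let $o$ be its first vertex. The slice of $\Pi_\nu$ at height $i\in[0,2]$ is $(1-\mu)o+\mu K+T$, where $\mu=\min\{1,2-i\}$. Its area is $(\mu^2+4\mu+1)/2$. For $t\in[0,1]$, the slices of $\Pi_5$ at $j=t$ and at $j=1+t$ are
\begin{gather*}
\{0\leqslant i,k\leqslant2,\ 1\leqslant i+k\leqslant4-t\},\\
\{0\leqslant i\leqslant2-t,\ t\leqslant k\leqslant2-t,\ 1\leqslant i+k\leqslant3-t\}.
\end{gather*}
All five polytopes have volume $\frac{14}{3}$, so $\av{f}_\nu$ is $112$ times the mean value of $f$.

Writing $t_+=\max\{t,0\}$, we also have
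\begin{equation}\label{fixed}
\begin{aligned}
\av{(i+j+k-3)_+}_1&=19,&\qquad\av{(k-1)_+}_2&=15,\\
\av{(i+j-2)_+}_2&=29,&\av{(i+k-2)_+}_5&\geqslant26 .
\end{aligned}
\end{equation}
Indeed, in the first three integrals the slice on which the integrand equals $t\in(0,1]$ has lattice area
$$3-\tfrac12(1+t)^2,\qquad 4(1-t)-\tfrac12(1-t)^2,\qquad 3-2t-\tfrac12(1-t)^2,$$
respectively. In the third one there are also slices of area $(2-t)^2$ for $t\in[1,2]$. In the last integral, the part $j\leqslant1$ contributes $24\int_0^1\int_0^{2-j}t(2-t)\,dt\,dj=26$.

Initial forms always consist of the terms of lowest weight. A sequence of weights that separates monomials defines a \emph{monomial order}.

\begin{lemma}\label{bodies}
Suppose that, for some monomial order, the initial monomials of $H^0(H)$ are those in row $\nu$ of the table. Then $\Pi_\nu$ is the Okounkov body of $-K_X$ for this order. Moreover, at each step of the sequence of weights, the products of initial forms of $H^0(H)$, $H^0(H_1)$ and $H^0(H_2)$ generate a subseries of full volume.
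\end{lemma}

\begin{proof}
The initial monomials of these products generate the lattice and have convex hull $\Pi_\nu$. So the Okounkov body contains $\Pi_\nu$. Both have volume $(-K_X)^3/6=\frac{14}{3}$.
\end{proof}

We use the following weights of $(u,x,y)$. The last column gives the polytope obtained if we continue with the order in $u$ and then with the order in $x$.
\begin{equation}\label{forms}
\begin{array}{c|c|l|c}
\vartheta&\text{weights}&\text{initial forms of }H^0(H)&\\ \hline
x+y&(1,1,1)&y,\ uy,\ x+y-u,\ x(x+y-u)&\Pi_1\\
x&(1,1,1)&y,\ uy,\ x-u,\ x(x-u)&\Pi_2\\
x&(2,2,1)&y,\ uy,\ x-u,\ x(x-u)-\lambda_3uy^2&\Pi_2\\
y&(2,1,2)&q,\ uq,\ y-u,\ x(y-u)&\Pi_3\\
y&(2,1,0)&y,\ uy,\ x^2-u,\ xy&\Pi_3
\end{array}
\end{equation}
In the last row $f_1$ is replaced by $f_1-q$. By Lemma \ref{bodies}, in each case we may assume that $W$ is generated by the products of initial forms.

\section{Proof of the Main Theorem}\label{proof}

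\subsection{The stability threshold}
Suppose that $X$ is neither $X_0$ nor $X_1$, and fix a point $P\in X$. In each case below we choose a divisor $E$ and bound $\kappa_Q$ for all points $Q\in E$ lying over $P$.

\begin{lemma}\label{general}
Suppose that $P\notin E_L\cup R$ and that $P$ lies on none of the curves $e$. Let $E$ be the fiber of $\eta$ through $P$. Then $A(E)=1$, $s(E)=91$ and $\kappa_P\leqslant102$.
\end{lemma}

\begin{proof}
Let $E=\{u=0\}$. For the weights $(1,0,0)$, the initial forms of $H^0(H)$ are $uq$ and the conics through the scheme $\Gamma\cap\{u=0\}$. They lead to $\Pi_1$ or $\Pi_3$, so $s(E)=91$. The part of $W$ of order $mi$ in $u$ is $q^{m(1-\mu)}$ times the span of the products of $m\mu$ such conics and $m$ lines, where $\mu=\min\{1,2-i\}$. We may drop the power of $q$, since $P\notin E_L$.

In suitable homogeneous coordinates, the conics are spanned by $yz,xy,xz$ if $E$ is smooth, and by $yz,xy,x^2$ if $E$ is singular. In the first case we permute the coordinates so that $xz\neq0$ at $P$. In the second case $x\ne0$ at $P$, because $P\notin e$. The series is invariant under scaling $y$. By Lemma \ref{adj}(4), we may replace $P$ by a point $P'\notin\Gamma$ of the line $M=\{y=0\}$.

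The part of order $mk$ in $y$, where $0\leqslant k\leqslant\mu+1$, cuts out on $M$ a complete linear system of degree $mn$ plus fixed points lying on $\Gamma$. Here $n=\min\{1+k,2\mu+1-k\}$. Hence
$$
s(M)=24\int_0^2\!\!\int_0^{\mu+1}kn\,dk\,di=102,\qquad s(M,P')=12\int_0^2\!\!\int_0^{\mu+1}n^2\,dk\,di=81 .
$$
Now apply Lemma \ref{adj}(2).
\end{proof}

\begin{lemma}\label{smoothfiber}
Suppose that $P\in R\setminus E_L$ lies in a smooth fiber of $\eta$. Let $E$ be the exceptional divisor of the blowup of the fiber of $R\to\Gamma$ through $P$. Then $A(E)=2$, $s(E)=198$ and $\kappa_Q\leqslant102$.
\end{lemma}

\begin{proof}
We use the first row of \eqref{forms}. We have $s(E)=\av{i+j+k-1}_1=198$. The surface $E$ is the blowup of the plane with coordinates $[u:x:y]$ at $[1:1:0]$. The fiber $N$ over $P$ is the strict transform of a line through this point. This line is not $y=0$, because $P\notin E_L$. The curves $U=\{u=0\}$ and $V=\{x=0\}$ are sections of the ruling of $E$, and they meet $N$ at points with $y\ne0$.

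\emph{Suppose that $Q\in U$.} We have $s(U)=91$. The initial forms of $H^0(H)$ along $U$ are $x$, $y$, $uy$, $x(x+y)$. So each graded piece on $U$ is a complete linear system multiplied by powers of $y$ and of $x(x+y)$. Therefore $s(U,Q)\leqslant s(U,\{x=0\})=\av{j}_1=102$. Thus $\kappa_{N\cap U}\leqslant102$, and Lemma \ref{adj}(2) also gives $s(N)\leqslant102$.

\emph{Suppose that $Q\in V\setminus U$.} The order in $x$ followed by the order in $u$ gives $\Pi_5$, so $s(V)=81$. Consider a binary form in $u,y$ with initial monomial $u^{mi}y^{mk}$ whose degree in $u$ is at most $2m$. It vanishes at $Q$ to order at most $m\min\{k,2-i\}$. By \eqref{fixed},
\begin{equation}\label{onV}
s(V,Q)\leqslant\av{k-(i+k-2)_+}_5\leqslant117-26=91 .
\end{equation}

\emph{Suppose that $Q\notin U\cup V$.} A form of degree $md$ in $W$ has degree at most $3m$ in $x,y$, so it is divisible by $u^{m(d-3)_+}$. The average degree on $N$ is $s(E)$. The degree bound, with $\ord_V$ as the second filtration, gives $s(N,Q)\leqslant198-81-19=98$.
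\end{proof}

\begin{lemma}\label{ramified}
Suppose that $P\in l\setminus(E_L\cup e)$. Let $E$ be the exceptional divisor of the $(2,1)$-weighted blowup of $l$ with weight $2$ along $R$. Then $A(E)=3$, $s(E)=315$ and $\kappa_Q\leqslant102$.
\end{lemma}

\begin{proof}
Here $\vartheta=y$. The functions
\begin{equation}\label{chart}
r=q,\qquad g=(q-f_1)/q,\qquad x
\end{equation}
are coordinates along the curves $l\setminus E_L=\{r=x=0\}$ and $e\setminus l'=\{g=x=0\}$. We have
$$y=x^2+r,\qquad u(1+\lambda_1x+\lambda_2x^2+\lambda_3xy)=x^2+rg .$$
The divisor $E$ has weights $(2,0,1)$ in $(r,g,x)$. So it is given by the fourth row of \eqref{forms}, and
$$s(E)=\av{2i+j+2k-2}_3=315 .$$
The surface $E$ is the blowup of $\DP(2,1,2)$ at the point $u=y=x^2$. The fiber $N$ over $P$ is given by $u-x^2=g_0(y-x^2)$ with $g_0\in\DC^*$. Put $U=\{u=0\}$ and $V=\{x=0\}$. Then $x\ne0$ at $N\cap U$, and $uy\ne0$ at $N\cap V$.

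We have $s(U)=91$. The order in $u$ followed by the order in $y$ gives $\Pi_4$. So $s(U,Q)=\av{k}_4=102$ at the point $y=0$, and $s(U,Q)\leqslant\frac12\av{j}_4<102$ at the points with $xy\ne0$. Thus $\kappa_{N\cap U}\leqslant102$ and $s(N)\leqslant102$.

The order in $x$ followed by the order in $u$ gives $\Pi_5$. So $s(V)=81$, and \eqref{onV} holds at $N\cap V$. At all other points of $N$, the degree bound with $\ord_U$ gives $s(N,Q)\leqslant\frac{315}{2}-91<102$.
\end{proof}

The next two lemmas share the following setting. We have coordinates $(r,g,x)$, the divisor $E$ has weights $(0,2,1)$, and $W$ is invariant under $(r,g,x)\mapsto(tr,g/t,x)$. By Lemma \ref{adj}(4), it is enough to consider the points of the fiber $N=\{r=0\}\subset E$. Let $Q_0=\{r=x=0\}\in N$. Let $B$ be the exceptional curve of the blowup of $Q_0$ with weights $(2,1)$ in $(r,x)$. Then $A_E(B)=3$, and $r/x^2$ is a coordinate on $B$. The average degrees on $N$ and $B$ are $s(E)/2$ and $s(B)/2$. At the orbifold point $x=0$ of $B$ we count the order in $x$, which is twice the order in $x^2/r$.

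\begin{lemma}\label{curvee}
Suppose that $P\in e\setminus l'$. Let $E$ have weights $(0,2,1)$ in the coordinates \eqref{chart}. Then $A(E)=3$, $s(E)=305$ and $\kappa_Q\leqslant105$.
\end{lemma}

\begin{proof}
We use the last row of \eqref{forms}. On $E$ we have $y=r$ and $u=x^2+rg$, so $W$ is invariant. We get $s(E)=\av{2i+j}_3=305$ and $s(B)=\av{2i+j+2k-2}_3=315$.

The point $u=0$ of $B$ gives $\Pi_3$, and the point $x=0$ gives $\Pi_5$. So $s(B,Q')$ equals $\av{i}_3=91$ and $\av{j}_5=81$ at these points. By the degree bound, it is at most $\frac{315}{2}-91$ at all other points. Hence $\kappa_{Q_0}\leqslant105$ by Lemma \ref{adj}(3), and so $s(N)\leqslant105$.

The curve $\{u=0\}\subset E$ has average order $91$ and meets $N$ only at $Q_0$. Therefore $s(N,Q)\leqslant\frac{305}{2}-91$ for $Q\ne Q_0$.
\end{proof}

\begin{lemma}\label{onEL}
Suppose that $P\in E_L$. Let $E$ be the exceptional divisor of the $(2,1)$-weighted blowup, with weight $2$ along $E_L$, of the fiber of $E_L\to L$ through $P$. Then $A(E)=3$, $s(E)=273$ and $\kappa_Q\leqslant105$. If $Q$ lies on the strict transform of $E_L$, then $\kappa_Q\leqslant95$.
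\end{lemma}

\begin{proof}
The image of this fiber in $\DP^1\times\DP^2$ meets $\Gamma$ at one point $p$. We choose the coordinates of Section \ref{coordinates} so that $u(P)\ne\infty$, and we put $r=-f_1$ and $g=q/r$. Then $E_L=\{g=0\}$, and $E$ has weights $(0,2,1)$ in $(r,g,x)$. On $E$ we have $u=r$, $q=rg$ and $y=x^2+rg$.

In this proof $(i,j,k)$ stands for $u^ix^jq^k$. We order monomials by $j+2k$, then by $i$, then by $k$. This order corresponds to the flag formed by $E$, $B$ and the point $r=0$. The initial monomials are $q,uq,u,ux$ for $H^0(H)$ and $1,x,x^2$ for $H^0(H_2)$. In addition, $q^3$ and $u^4q^3$ are sections of $-2K_X$. So the Okounkov body contains the polytope
$$
\Pi_6=\big\{k\geqslant0,\ \ (1-k)_+\leqslant i\leqslant2,\ \ 0\leqslant j\leqslant\min\{3-k,6-4k\}\big\}.
$$
Its volume is $\frac{14}{3}$, so it is the whole body. As in Lemma \ref{bodies}, we may assume that $W$ is generated by the initial forms of these sections. Then $W$ is invariant. We compute $\av{i}_6=133$, $\av{j}_6=125$ and $\av{k}_6=74$. Hence
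$$
s(E)=\av{j+2k}_6=273,\qquad s(B,\{r=0\})=\av{i+k-1}_6=95,\qquad s(B)=2\cdot95+125=315 .
$$
By the degree bound, $s(B,Q')\leqslant\frac{315}{2}-95$ at all points with $rx\ne0$.

For the point $x=0$ we use \eqref{pluecker}. The divisor $\{y=0\}$ belongs to $|H_2|$. The class $-K_X-tH_2$ is nef for $0\leqslant t\leqslant1$, and it equals $(3-2t)H+H_1+(t-1)E_C$ for $1\leqslant t\leqslant\frac32$. So by \eqref{cube}, the average order of divisibility by $y$ is
$$
4\int_0^\infty\vol(-K_X-tH_2)\,dt\geqslant4\Big(15+\frac58\Big)=\frac{125}{2}.
$$
In particular, $s(B,\{y=0\})\geqslant\frac{125}{2}$.

The graded pieces on $B$ are indexed by $i$ and $d=j+2k$. Put $t=(1-i)_+$. Asymptotically, the dimension of a piece is $m$ times the length $n(i,d)$ of the interval
$$\max\{t,d-3\}\leqslant k\leqslant\tfrac12\min\{d,6-d\}.$$
The integral of $n(i,d)^2$ with respect to $d$ equals $\frac43(\frac32-t)^3-\frac32(1-t)^3$. Thus the average of half the dimension is $12\iint n^2=12(3+\frac{31}{24})=\frac{103}{2}$. Applying \eqref{pluecker} to the points $x=0$, $r=0$ and $y=0$, we get
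$$
\tfrac12\,s(B,\{x=0\})\leqslant\tfrac{315}{2}+\tfrac{103}{2}-95-\tfrac{125}{2}=\tfrac{103}{2}.
$$
Therefore $\kappa_{Q_0}\leqslant105$.

Finally, $s(N)\leqslant s(B,\{r=0\})=95$. For $Q\in N\setminus Q_0$, the degree bound with divisibility by $y$ gives $s(N,Q)\leqslant\frac{273}{2}-\frac{125}{2}=74$. So $\kappa_Q\leqslant95$ for these points. The points of $E$ with $g=0$ degenerate to one of them.
\end{proof}

\begin{lemma}\label{curvel}
Suppose that $P\in l'\setminus(E_L\cup e)$. Let $E$ be the exceptional divisor of the blowup of $l'$. Then $A(E)=2$, $s(E)=198$ and $\kappa_Q\leqslant96$.
\end{lemma}

\begin{proof}
We use the second row of \eqref{forms}, which gives $s(E)=\av{i+j+k-1}_2=198$. Again $E$ is the blowup of a plane at $[u:x:y]=[1:1:0]$. The fiber over $l'\cap e$ is $u=x$. The series $W$ is invariant under scaling $y$, and this action moves $Q$ to the fiber $N=\{y=0\}$. We have $s(N)=\av{k}_2=96$.

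A graded piece on $N$ consists of $y^{mk}$ times binary forms in $u,x$ of degree $m(i+j)$. These forms are divisible by $x^{m(i+j-2)_+}$, because their degree in $u$ is at most $2m$. At the point $u=x$, the order on $N$ is the order of the binary form plus $m(k-1)$, so it is at least $m(k-1)_+$. Now \eqref{fixed} and the degree bound give
\begin{equation}\label{onN}
s(N,Q)\leqslant\begin{cases}
\av{i}_2=91&\text{if }Q=\{u=0\},\\
198-91-29=78&\text{if }Q=\{u=x\},\\
198-91-15=92&\text{otherwise.}
\end{cases}
\end{equation}
The assertion follows from Lemma \ref{adj}(2) and (4).
\end{proof}

\begin{lemma}\label{corner}
Suppose that $P=l'\cap e$. There is a weighted blowup of $P$ whose exceptional divisor satisfies $A(E)=4$, $s(E)=412$ and $\kappa_Q\leqslant102$.
\end{lemma}

\begin{proof}
Here $\vartheta=x$. The functions $u$, $r=q$ and $z=-f_1/q$ are coordinates at $P$. Let $E\cong\DP(2,1,1)$ be given by the weights $(2,1,1)$. On $E$ we have $x=u-rz$ and $y=r$. So we are in the third row of \eqref{forms}, and $s(E)=\av{2i+2j+k-1}_2=412$. In the new coordinates, the initial forms for $H$, $H_1$ and $H_2$ are
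\begin{equation}\label{newforms}
1,\ u,\ z,\ z(u-rz)+\lambda_3ur;\qquad 1,\ u;\qquad 1,\ r,\ u-rz .
\end{equation}
Put $U=\{u=0\}$. The order along $U$ gives $\Pi_2$, and the average exponents of $u,r,z$ for this order are $\av{i}_2=91$, $\av{j+k-1}_2=107$ and $\av{j}_2=123$.

\emph{1) $Q=\{u=r=0\}$.} Let $B$ be the exceptional curve of the ordinary blowup of $Q$. It corresponds to the weights $(1,1,1)$ of $(u,x,y)$. So $s(B)=198$, and the series on $B$ is the series on $N$ from Lemma \ref{curvel}. The point $r=0$ corresponds to $u=x$. By \eqref{onN} and Lemma \ref{adj}(3), we get $\kappa_Q\leqslant99$.

\emph{2) $Q=\{u=z=0\}$.} Let $B'$ be given by the weights $(2,1)$ of $(u,z)$. The two non-monomial forms in \eqref{newforms} become $r(\lambda_3u-z^2)$ and $-rz$. The point $u=0$ of $B'$ gives $\Pi_2$, so $s(B')=2\cdot91+123=305$ and $s(B',\{u=0\})=91$. The point $z=0$ gives the monomials
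$$1,u,z,ur;\qquad 1,u;\qquad 1,r,rz .$$
The substitution $z\mapsto x$, $r\mapsto1/y$ takes their Minkowski sum to a translate of $\Pi_5$. Hence $s(B',\{z=0\})=81$. At all other points the degree bound gives $\frac{305}{2}-91$. Thus $\kappa_Q\leqslant\frac{305}{3}<102$.

\emph{3) $Q$ is another point of $U$.} The graded pieces on $U$ consist of forms in $x,y$ that are homogeneous for the weights $(2,1)$. Hence $s(U,Q)\leqslant\frac12\av{k}_2=48$ and $\kappa_Q\leqslant91$.

\emph{4) $Q=\{r=z=0\}$.} The flag formed by $B$ and its point $r=0$ defines an order on the monomials in $u,r,z$. Let $s_u,s_r,s_z$ be the average exponents of the initial monomials. Then
$$2s_u+s_r+s_z=412,\qquad s_u+s_r=198,\qquad s_r\leqslant78,$$
where the inequality comes from \eqref{onN}. So $s_z=16+s_r\leqslant94$. The point $Q$ is fixed by the torus of $E$. By Lemma \ref{adj}(4), we may replace $W$ by the series spanned by the initial monomials. Then Lemma \ref{adj}(2), applied in the chart $u=1$, gives $\kappa_Q\leqslant\max\{s_r,s_z\}\leqslant94$.

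\emph{5) $Q$ is any other point.} Let $M$ be the curve through $Q$ in the pencil spanned by $r$ and $z$. It meets $U$, so $s(M)\leqslant102$ by the first three cases. By \eqref{newforms}, its equation is the initial form of a section of $H+H_2$. Hence
$$
s(M)\geqslant4\int_0^1\big(tH+H_1+tH_2\big)^3dt=4\int_0^1(18t^2+10t^3)\,dt=34 .
$$
The average degree on $M\cong\DP(2,1)$ is $(412-s(M))/2$. The degree bound with $\ord_U$ gives $s(M,Q)\leqslant189-91=98$.
\end{proof}

\begin{proof}[Proof of part (1) of the Main Theorem]
Let $v$ be the valuation of a prime divisor over $X$, and let $P$ be a general point of its center $Z$. One of Lemmas \ref{general}--\ref{corner} applies to $P$. Choose a point $Q\in E$ over $P$ that lies in the center of $v$. In every case $s(E)\leqslant105A(E)$ and $\kappa_Q\leqslant105$. So \eqref{main} gives $s(v)\leqslant105A(v)$. Equality holds for the four divisors of Lemma \ref{ramified}. Therefore $\delta(X)=\frac{112}{105}=\frac{16}{15}$.

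Now suppose that $s(v)=105A(v)$. If $v(E)=0$, then $\kappa_Q=105$, so we are in Lemma \ref{curvee} or in Lemma \ref{onEL}. In the first case $Z\subset e$, because $P$ is general, and this contradicts $v(E)=0$. In the second case $Z\subset E_L$, so $Q$ lies on the strict transform of $E_L$ and $\kappa_Q\leqslant95$, which is again a contradiction.

Thus $v(E)>0$, and then \eqref{main} forces $s(E)=105A(E)$. So we are in Lemma \ref{ramified}. There $\kappa_Q<105$, which gives $A(v)=A(E)v(E)$. The weighted blowup with boundary $E$ is purely log terminal, so $v=\ord_E$.
\end{proof}

\subsection{Log Fano pairs}
Now $X$ is any smooth member of the family. We have
$$D=-K_X-\Delta\sim_{\DQ}aH+bH_1+cH_2$$
with $b>0$. So $D$ is ample if and only if $a,c>0$, which we assume from now on. Note that
\begin{equation}\label{linear}
a+b=2-2\beta,\qquad2a+c=3-3\beta-2\alpha,\qquad a+2c=3-3\gamma-\alpha .
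\end{equation}

Suppose first that $X\not\cong X_1$. Then $X$ has a group of automorphisms $G\cong(\DZ/2\DZ)^2$ that acts faithfully on $C$. For $X\not\cong X_0$ this is shown in \cite[\S3.3]{Den}, and for $X_0$ we take a subgroup of $\DC^*\rtimes\DZ/2\DZ$. All $G$-orbits in $C$ have even length, so $G$ preserves no fiber of $\eta$. Hence every connected $G$-invariant closed subset of $X$ dominates $\DP^1$, unless it is empty.

The divisor $\Delta$ is $G$-invariant, and it has simple normal crossings along a general fiber of $\eta$. The non-klt locus of $(X,\Delta)$ is connected by the Koll\'ar--Shokurov theorem, so it is empty. Thus $(X,\Delta)$ is a log Fano pair.

\begin{lemma}\label{invariant}
We have $A(E_L)/S(E_L)=\rho$. Let $v$ be a $G$-invariant divisorial valuation. Then $A(v)/S(v)\geqslant\rho$ or $A(v)/S(v)>1$.
\end{lemma}

\begin{proof}
The Zariski decomposition of $D-tE_L$ has $N(t)=(t-a)_+R$ and
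$$
P(t)=\begin{cases}(a-t)H+(b+t)H_1+cH_2&\text{for }0\leqslant t\leqslant a,\\
(a+b)H_1+(c-2(t-a))H_2&\text{for }a\leqslant t\leqslant a+\frac c2.\end{cases}
$$
Integrating \eqref{cube}, we get $S(E_L)=(1-\alpha)/\rho$. This proves the first assertion. Let $Z$ be the center of $v$. We may assume that $Z\neq E_L$.

\emph{Suppose that $Z\subset E_L\cong\DP^1\times L$.} The group $G$ fixes no point of $\DP^1$, and hence no point of $L\cong\Gamma$. So $Z$ is a curve of bidegree $(d_1,d_2)$ with $d_1,d_2\geqslant1$. The divisor $P(t)|_{E_L}$ has bidegree $(n_1,n_2)$, where
$$n_1=b+\min\{t,a\},\qquad n_2=\min\{a-t+2c,\ 2c-4(t-a)\}.$$
We have $S_{P(t)|_{E_L}}(Z)\leqslant\min\{\frac{n_1}{2d_1},\frac{n_2}{2d_2}\}$. The boundary on $E_L$ is $\gamma\Gamma$, where $\Gamma=R\cap E_L$ has bidegree $(1,3)$. If $Z\ne\Gamma$, then $S(W^{E_L};Z)<\frac{a+b}{2}\leqslant1$. If $Z=\Gamma$, then
$$
S(W^{E_L};Z)\leqslant\max_t\Big((t-a)_++\frac{n_2}{6}\Big)=\max\Big\{\frac{a+2c}{6},\frac c2\Big\}<\frac{a+2c}{3}\leqslant1-\gamma .
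$$
In both cases the assertion follows from Theorem \ref{az}.

\emph{Suppose that $Z\not\subset E_L$.} Since $Z$ dominates $\DP^1$, a general fiber $F$ of $\eta$ contains a point $O\in Z\setminus E_L$. For $0\leqslant t\leqslant a+b$, put $\mu=\min\{a,a+b-t\}$. The Zariski decomposition of $D-tF$ is
$$P(t)=\mu H+(b-t)_+H_1+cH_2,\qquad N(t)=(a-\mu)E_L,$$
and $a+b$ is the pseudo-effective threshold. The function $(P(t)|_F)^2=\mu^2+4\mu c+c^2$ is non-increasing and non-constant. Hence $S(F)<\frac{a+b}{2}\leqslant1$.

The surface $F$ is toric with boundary $(E_C+R)|_F$, and near $O$ we have $\Delta_F=(\beta E_C+\gamma R)|_F$. The polygon of $P(t)|_F$ has a symmetry of order $3$. So the mean of the divisors of a monomial basis of $mP(t)|_F$, divided by $m$, tends to
$$\frac{2\mu+c}{3}\,E_C|_F+\frac{\mu+2c}{3}\,R|_F .$$
Every basis compatible with a monomial order degenerates to the monomial basis. As in Lemma \ref{adj}(4), for every valuation $w$ whose center contains $O$ we obtain
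$$
S_{P(t)|_F}(w)\leqslant\max\Big\{\frac{2\mu+c}{3-3\beta},\ \frac{\mu+2c}{3-3\gamma}\Big\}A_{F,\Delta_F}(w).
$$
By \eqref{linear}, this maximum is at most $1$, and it is less than $1$ for $t>b$. Also $w(N(t)|_F)=0$, because $O\notin E_L$. Now Theorem \ref{az} gives $A(v)/S(v)>1$.
\end{proof}

\begin{proof}[Proof of part (2) of the Main Theorem]
Let $X\not\cong X_1$. By Lemma \ref{invariant} and Theorem \ref{zhuang}, the pair is $K$-polystable if $\rho>1$, and $\delta(X,\Delta)=\rho$ if $\rho\leqslant1$.

Blowing up $\DP^1\times\DP^2$ along the curves $\{y=x^2,\ u=x^3+tx^2\}$, we get a non-product test configuration of $(X_1,\Delta)$ with central fiber $(X_0,\Delta)$. So $(X_1,\Delta)$ is also a log Fano pair. The stability threshold is lower semicontinuous in such families \cite{BL}, so
$$\delta(X_0,\Delta)\leqslant\delta(X_1,\Delta)\leqslant\frac{A(E_L)}{S(E_L)}=\rho .$$
If $\rho\leqslant1$, this gives $\delta(X_1,\Delta)=\rho$. If $\rho>1$, then $(X_1,\Delta)$ is $K$-semistable. It is not $K$-polystable, because the central fiber is $K$-polystable and so the Futaki invariant of the test configuration vanishes.

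It remains to exclude $K$-polystability when $\rho=1$. Since $X$ is a Mori dream space, the divisor $E_L$ defines a test configuration, and its Futaki invariant is $A(E_L)-S(E_L)=0$ by \cite{Fu19}. If it were a product, then $\ord_{E_L}$ would come from a non-trivial $\DC^*$-action that fixes $E_L$ pointwise. This action would descend to $\DP^1\times\DP^2$ and fix the product of $\DP^1$ and a conic pointwise, which is impossible.
\end{proof}

\begin{proof}[Proof of the Corollary]
From the formula for $S(E_L)$ we get
$$
2D^3\big(2a+c-3S(E_L)\big)=a^4+2a^3c+6a^2c^2+3ac^3+3b(2a^3+6a^2c+6ac^2+c^3)>0 .
$$
If $\alpha=0$, then \eqref{linear} gives $S(E_L)<1-\beta\leqslant1$, so $\rho>1$. If $\beta=\gamma=0$, then $a=1-\alpha$, $b=2-a$ and $c=1$. The inequality $\rho>1$ becomes $3a^4-24a^2+2<0$, which for $a\in(0,1]$ means that $a^2>4-\sqrt{46/3}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACD} H.~Abban, I.~Cheltsov, E.~Denisova, E.~Etxabarri-Alberdi, A.-S.~Kaloghiros, D.~Jiao, J.~Martinez-Garcia, T.~Papazachariou, \emph{One-dimensional components in the K-moduli of smooth Fano 3-folds}, arXiv:2309.12518.

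\bibitem{AZ} H.~Abban, Z.~Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi \textbf{10} (2022), e15.

\bibitem{Book} C.~Araujo, A.-M.~Castravet, I.~Cheltsov, K.~Fujita, A.-S.~Kaloghiros, J.~Martinez-Garcia, C.~Shramov, H.~S\"u\ss, N.~Viswanathan, \emph{The Calabi problem for Fano threefolds}, London Math. Soc. Lecture Note Ser. \textbf{485}, Cambridge University Press, 2023.

\bibitem{BJ} H.~Blum, M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020), 107062.

\bibitem{BL} H.~Blum, Y.~Liu, \emph{Openness of uniform K-stability in families of $\DQ$-Fano varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{55} (2022), 1--41.

\bibitem{CKSZ} I.~Cheltsov, A.-S.~Kaloghiros, R.~\'Smiech, J.~Zhao, \emph{Degenerations of elliptic quartics and K-moduli of Fano threefolds}, arXiv:2608.30855.

\bibitem{Den} E.~Denisova, \emph{On $K$-stability of $\DP^3$ blown up along the disjoint union of a twisted cubic curve and a line}, arXiv:2202.04421.

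\bibitem{Fu19} K.~Fujita, \emph{A valuative criterion for uniform K-stability of $\DQ$-Fano varieties}, J. Reine Angew. Math. \textbf{751} (2019), 309--338.

\bibitem{Fu23} K.~Fujita, \emph{On K-stability for Fano threefolds of rank 3 and degree 28}, Int. Math. Res. Not. (2023), arXiv:2107.04820.

\bibitem{LXZ} Y.~Liu, C.~Xu, Z.~Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. \textbf{196} (2022), 507--566.

\bibitem{Lo} K.~Loginov, \emph{K-polystability of 3-dimensional log Fano pairs of Maeda type}, arXiv:2112.12276.

\bibitem{MW} M.~Miao, L.~Wang, \emph{Optimal degenerations of K-unstable Fano threefolds}, arXiv:2401.13999.

\bibitem{Zh} Z.~Zhuang, \emph{Optimal destabilizing centers and equivariant K-stability}, Invent. Math. \textbf{226} (2021), 195--223.

\end{thebibliography}

\end{document}
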